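\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\minor}{\preccurlyeq}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DST}{\textsc{Dst}}
\newcommand{\Ktt}{\vec K_{t,t}}

\title{Short Proofs for Steiner Trees and Domination\\ in Sparse Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Directed bounded expansion and nowhere crownfulness are two notions of sparseness for digraphs. Kreutzer, Ossona de Mendez, Rabinovich and Siebertz proved two main algorithmic theorems about them. On classes of directed bounded expansion, the directed Steiner tree problem is fixed-parameter tractable in the number of non-terminals plus the largest diameter of a strong component induced by the terminals. If the class is also nowhere crownful, the distance-$r$ dominating set problem has a polynomial kernel.

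We give short proofs of both theorems directly from the definitions. The first reduces to listing hitting sets of a single family of small sets. The second follows from the fact that a long semi-ladder in a digraph forces a large one-way biclique as a shallow minor. It needs no coloring numbers, no duality theorem and no stability theory, and either of the two sparseness assumptions suffices for it.
\end{abstract}

\section{Introduction}

Many hard graph problems become tractable when the input has no dense minors of small depth. For undirected graphs this principle is made precise by the bounded expansion and nowhere dense classes of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08,NO11}. Kreutzer and Tazari~\cite{KT12} introduced the analogous classes of \emph{directed bounded expansion} and \emph{nowhere crownful} classes of digraphs, and the former were characterized by weak coloring numbers in~\cite{KRSW17}. The underlying undirected graphs of such a class need not form a nowhere dense class, so the undirected results do not carry over directly.

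Kreutzer, Ossona de Mendez, Rabinovich and Siebertz~\cite{KORS17} developed an algorithmic theory of these classes.\footnote{Theorem numbers and comparisons refer to the 2017 preprint~\cite{KORS17}. A revised version, joint with Muzi, appeared as~\cite{KMORS19}. Our contribution is the proofs; we claim no priority for the statements.} Its main results are an algorithm for Steiner trees and a polynomial kernel for distance-$r$ domination. In this paper we reprove both at full strength and with much less machinery. We use only classical results without proof: the Dreyfus--Wagner algorithm, Ramsey's theorem and its canonical version, and the Sauer--Shelah lemma.

We begin with \textsc{Directed Steiner Tree} (\DST), where at most $k$ non-terminals may be used to connect a root to all terminals. Jones et al.~\cite{JLRSS} showed that the problem is $\mathsf{W}[2]$-hard on $2$-degenerate digraphs, but fixed-parameter tractable on degenerate digraphs if the terminals induce an acyclic subgraph. By \cite[Theorem~3.2]{KORS17}, it is fixed-parameter tractable on classes of directed bounded expansion with parameter $k+s$, where $s$ bounds the diameters of the strong components induced by the terminals. Both algorithms use the same recursion. Each call reclassifies the non-terminals by degree, splits the terminals accordingly, and selects or deletes vertices, and a measure on these changing sets bounds the depth.

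We replace this recursion by one equivalence. We compute once a family of small sets, and show that a set of non-terminals is a solution exactly if it lets the root reach a small hitting set of the family. The two devices behind this are familiar from other problems. Lenzen and Wattenhofer~\cite{LW10} use orientations of small out-degree in the same way to approximate dominating sets. Listing small covers and completing each to a Steiner tree is a standard approach to connected vertex covers~\cite{MRR08}. A related scheme for connected domination, based on group Steiner trees, appears in~\cite{CGSSU26}.

Our second subject is \textsc{Distance-$r$ Dominating Set}. For undirected graphs, the problem has a linear kernel on classes of bounded expansion~\cite{Drange16} and a polynomial kernel on nowhere dense classes~\cite{KRS17}. For digraphs, \cite[Theorem~5.11]{KORS17} gives a polynomial kernel on classes that have bounded expansion and are also nowhere crownful. That proof computes weak coloring orders by transitive fraternal augmentations. It then derives a polynomial duality between dominating and scattered sets from a greedy algorithm, a tree argument from stability theory and an extraction of crowns. Finally, it applies the duality repeatedly to find a single irrelevant vertex.

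We use \emph{semi-ladders} instead. Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST19} introduced them and bounded their order in undirected nowhere dense classes; see~\cite{CMR26} for a recent extension of their algorithms. Guillemot~\cite{Gui25} showed that \textsc{Set Cover} has a polynomial kernel on set systems without long semi-ladders. The step that we add is Theorem~\ref{thm:ladder}, which bounds semi-ladders in every digraph that excludes a one-way biclique as a shallow minor. The idea of applying the canonical Ramsey theorem to each position of a family of paths comes from the crown extraction in \cite[Lemma~5.4]{KORS17}. On a semi-ladder, this idea alone is enough, and one distance inequality settles all questions of disjointness.

The rest of the kernelization follows known lines, and we prove it in full. The resulting algorithm only compares neighborhoods. It is correct on all digraphs, and sparseness enters only the bound on the size of its output. As in~\cite{KORS17}, the degree of this bound is a Ramsey-type constant. The duality theorem and the structural results of~\cite{KORS17} are not needed, and we do not reprove them.

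\section{Directed minors and one-way bicliques}

Digraphs are finite and paths are directed. We write $\dist(u,v)$ for the length of a shortest path from $u$ to $v$, and put $N_r^+(u)=\{v:\dist(u,v)\le r\}$ and $N_r^-(v)=\{u:\dist(u,v)\le r\}$. A set $D$ \emph{$r$-dominates} a set $Z$ if $Z\subseteq\bigcup_{u\in D}N_r^+(u)$. It is a \emph{distance-$r$ dominating set} of $G$ if it $r$-dominates $V(G)$. The degree of a vertex counts both incoming and outgoing arcs. In running times, $n=|V(G)|$.

\medskip
\noindent\textbf{Directed minors.}
A model of $H$ in $G$ consists of disjoint subgraphs $B_x\subseteq G$ for $x\in V(H)$, called branch sets, and of a chosen arc from $B_x$ to $B_y$ for each arc $(x,y)$ of $H$. The heads of chosen arcs are \emph{entries} and their tails are \emph{exits}. We call $H$ a \emph{depth-$r$ minor} of $G$, and write $H\minor_rG$, if some model satisfies the following inside each branch set, by paths of length at most $r$: every entry reaches every exit, some vertex reaches all exits, and some vertex is reached from all entries~\cite{KT12}. These conditions hold, for example, if all branch sets are strongly connected of diameter at most $r$. Subgraphs of depth-$r$ minors are again depth-$r$ minors.

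\medskip
\noindent\textbf{Bounded expansion, crowns and bicliques.}
Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over all non-empty $H\minor_rG$. The \emph{crown} $S_q$ has $q$ sinks and, for each pair of sinks, a source with arcs to these two. The \emph{one-way biclique} $\Ktt$ has $t$ sources, $t$ sinks, and an arc from every source to every sink.

\begin{definition}
A class $\CCC$ of digraphs has \emph{bounded expansion} if $\nabla_r$ is bounded on $\CCC$ for each $r$. It is \emph{nowhere crownful} if for each $r$ there is a $q$ with $S_q\not\minor_rG$ for all $G\in\CCC$.
\end{definition}

\begin{observation}\label{obs:biclique}
If $\CCC$ has bounded expansion or is nowhere crownful, then for each $r$ there is a $t\geq 2$ with $\Ktt\not\minor_rG$ for all $G\in\CCC$.
\end{observation}

\begin{proof}
The digraph $\Ktt$ has $t/2$ arcs per vertex, and it contains $S_q$ if $t\ge q^2$.
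\end{proof}

\section{Steiner trees}

\begin{definition}
An instance of \DST{} consists of a digraph $G$, a root $\rho\in V(G)$, a set $T\subseteq V(G)\setminus\{\rho\}$ of terminals and an integer $k\ge0$. For $S\subseteq V(G)\setminus(T\cup\{\rho\})$, let $R(S)$ be the set of vertices reachable from $\rho$ in $G[\{\rho\}\cup S\cup T]$. The question is whether $T\subseteq R(S)$ for some such $S$ with $|S|\le k$.
\end{definition}

We use the algorithm of Dreyfus and Wagner in its directed form.

\begin{theorem}[\cite{DW72}, see also~\cite{JLRSS}]\label{thm:dw}
Given a digraph with arc weights in $\{0,1\}$, a vertex $\rho$ and a vertex set $W$, one can find in time $3^{|W|}n^{\Oof(1)}$ a minimum-weight out-tree that is rooted at $\rho$ and contains $W$, or decide that there is none.
\end{theorem}

Give an arc weight $0$ if its head lies in $T\cup\{\rho\}$, and weight $1$ otherwise. The weight of an out-tree rooted at $\rho$ is then its number of vertices outside $T\cup\{\rho\}$. So for any $W\subseteq V(G)$, Theorem~\ref{thm:dw} decides whether $W\subseteq R(S)$ for some $S$ with $|S|\le k$.

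\begin{theorem}\label{thm:steiner}
Let $s$ be the largest diameter of a strong component of $G[T]$ and let $d=\lfloor2\nabla_s(G)\rfloor$. Then \DST{} can be solved in time $(3d+3)^{(d+1)(k+1)}n^{\Oof(1)}$. In particular, \DST{} is fixed-parameter tractable with parameter $k+s$ on every class of bounded expansion.
\end{theorem}

\begin{proof}
Call a strong component $C$ of $G[T]$ \emph{initial} if no arc enters it from $T\setminus C$, and fix a vertex $t_C$ in each initial component. Every terminal is reachable in $G[T]$ from an initial component.

Let $H$ be the bipartite digraph on $V(G)\setminus T$ and the initial components, with an arc $(v,C)$ whenever $v$ has an out-neighbor in $C$. Each non-empty subgraph of $H$ is a depth-$s$ minor of $G$, and so has a vertex of degree at most $d$. Repeatedly delete a vertex of minimum degree from $H$, and let it \emph{own} the arcs deleted with it. Then each arc is owned by one of its ends, and no vertex owns more than $d$ arcs. For each initial component $C$, put
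\[
  L_C=\{t_C\}\cup\{v : C\text{ owns the arc }(v,C)\}.
\]
Thus $|L_C|\le d+1$. A \emph{hitting set} is a set that meets every $L_C$. Let $m=(d+1)(k+1)$.

\begin{claim}
Let $|S|\le k$. Then $T\subseteq R(S)$ if and only if $R(S)$ contains a hitting set of size at most $m$.
\end{claim}

If $R(S)$ meets $L_C$, then it contains a vertex of $C$ or an in-neighbor of one, and hence all of $C$. If this holds for every initial component, then $T\subseteq R(S)$.

Conversely, let $T\subseteq R(S)$. The set $A=R(S)\setminus T$ has at most $k+1$ vertices, so
\[
  W=A\cup\{t_C : \text{some }v\in A\text{ owns the arc }(v,C)\}
\]
is a subset of $R(S)$ of size at most $m$. Let $C$ be initial. A path from $\rho$ to $C$ inside $R(S)$ first enters $C$ from a vertex $v\in A$. If $C$ owns $(v,C)$, then $v\in W\cap L_C$. Otherwise $v$ owns this arc, and $t_C\in W\cap L_C$. This proves the claim.

\smallskip
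Now list hitting sets by the usual search tree: start with $W=\emptyset$, and while $|W|<m$ and $W$ misses some $L_C$, branch on which vertex of this $L_C$ to add. There are at most $(d+1)^m$ leaves, and every hitting set of size at most $m$ contains a hitting set found at a leaf. For each hitting set $W$ found, test by Theorem~\ref{thm:dw} whether $W\subseteq R(S)$ for some $S$ with $|S|\le k$. By the claim, the instance is positive exactly if one of these tests succeeds. The total time is $(d+1)^m3^mn^{\Oof(1)}$.
\end{proof}

The algorithm need not know $\nabla_s(G)$, since it can use the largest number of arcs owned by a vertex in place of $d$. On a class that is closed under directed minors and has bounded $\nabla_0$, the number $d$ is bounded independently of $s$. So we also recover the running time $2^{\Oof(k)}n^{\Oof(1)}$ of \cite[Corollary~3.3]{KORS17}.

\begin{remark}
The search only needs to visit sets with at most $k+1$ vertices outside $T$. A leaf is then determined by the steps that add a vertex $t_C$ and by the choices in the at most $k+1$ other steps. This leaves at most $2^m(d+1)^{k+1}\le4^m$ leaves and gives time $12^{(d+1)(k+1)}n^{\Oof(1)}$, a bound of the same form as that of~\cite{JLRSS} for acyclic terminal sets.
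\end{remark}

\section{Semi-ladders and VC-dimension}

In this section we establish the only property of sparse digraphs that the kernel needs.

\subsection{Semi-ladders and shallow bicliques}

The following is the notion of~\cite{FPST19}, applied to directed distances.

\begin{definition}
An \emph{$r$-semi-ladder of order $m$} in a digraph is a sequence of pairs of vertices $(u_1,v_1),\dots,(u_m,v_m)$ such that
\[
  \dist(u_i,v_j)\le r\ \text{ for all } i<j,
  \qquad\text{and}\qquad
  \dist(u_i,v_i)>r\ \text{ for all } i.
\]
\end{definition}

Every subsequence of a semi-ladder is a semi-ladder, so we can simplify one by Ramsey arguments.

\begin{theorem}[Canonical Ramsey theorem~\cite{ER50}]\label{thm:er}
For every $m$ there is an $M$ with the following property. For every function $f$ on the pairs $(i,j)$ with $1\le i<j\le M$, there is a set $I$ of $m$ indices on whose pairs $f$ has one of four types. Namely, $f(i,j)=f(i',j')$ holds
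\begin{itemize}
\item always (\emph{constant} type), or
\item exactly if $i=i'$ (\emph{left} type), or
\item exactly if $j=j'$ (\emph{right} type), or
\item exactly if $(i,j)=(i',j')$ (\emph{injective} type).
\end{itemize}
\end{theorem}

The types are inherited by subsets of $I$, and they exclude each other if $|I|\ge3$.

\begin{theorem}\label{thm:ladder}
For all $r\ge1$ and $t\ge2$ there is an $h=h(r,t)$ such that in a digraph $G$ with $\Ktt\not\minor_rG$, every $r$-semi-ladder has order at most $h$.
\end{theorem}

\begin{proof}
Suppose that $G$ has an $r$-semi-ladder of sufficiently large order in terms of $r$ and $t$. By Ramsey's theorem, we may assume that $\dist(u_i,v_j)$ has the same value $\ell\le r$ for all $i<j$. For each $i<j$ fix a shortest path
\[
  u_i=x_0(i,j),\ x_1(i,j),\ \dots,\ x_\ell(i,j)=v_j .
\]
Apply Theorem~\ref{thm:er} to $x_0,\dots,x_\ell$ in turn. After renumbering, we have indices $1,\dots,2t$ on which each of these functions has one of the four types. Switching between two paths at a common vertex shows that
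\begin{equation}\label{eq:switch}
  x_p(i,j)=x_{p'}(i',j')\quad\Longrightarrow\quad \dist(u_i,v_{j'})\le p+\ell-p'.
\end{equation}

No $x_p$ is constant, since $x_p(2,3)=x_p(1,2)$ would give $\dist(u_2,v_2)\le\ell\le r$ by~\eqref{eq:switch}. As $x_0$ depends only on $i$ and $x_\ell$ only on $j$, it follows that $x_0$ has left type and $x_\ell$ has right type. Let $b$ be the first position of right type, and let $a$ be the last position of left type before $b$. Every position strictly between $a$ and $b$ has injective type.

Consider the $t^2$ paths
\[
  Q_{ij}=x_a(i,j),\dots,x_b(i,j)\qquad (i\le t<j).
\]
No vertex occurs on them at two positions $p<p'$. Otherwise~\eqref{eq:switch} would give $\dist(u_i,v_{j'})<\ell$ for some $i\le t<j'$, contrary to the choice of $\ell$. By the types, these paths have one start vertex for each $i$, one end vertex for each $j$, and pairwise distinct vertices at each inner position. So they form a subdivision of $\Ktt$ with paths of length at most $r$. Take each end vertex as a branch set, and for each $i$ take the union of the paths $Q_{ij}$ without their end vertices. This shows $\Ktt\minor_rG$, a contradiction.
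\end{proof}

\subsection{VC-dimension and neighborhood complexity}

The \emph{trace} of a set $F$ on a set $Z$ is $F\cap Z$. A set family \emph{shatters} $Z$ if every subset of $Z$ is the trace of a member, and its \emph{VC-dimension} is the largest size of a shattered set. The Sauer--Shelah lemma~\cite{Sauer72,Shelah72} says that a family of VC-dimension at most $h$ has at most $\sum_{i\le h}\binom{|Z|}{i}\le(|Z|+1)^h$ traces on any finite set $Z$.

\begin{lemma}\label{lem:traces}
If every $r$-semi-ladder in $G$ has order at most $h$, then the family $\{N_r^+(u):u\in V(G)\}$ has VC-dimension at most $h$. Hence it has at most $(|Z|+1)^h$ traces on any $Z\subseteq V(G)$.
\end{lemma}

\begin{proof}
If $\{v_1,\dots,v_m\}$ is shattered, choose $u_i$ so that $N_r^+(u_i)$ has trace $\{v_j:j>i\}$ on this set. The pairs $(u_i,v_i)$ form an $r$-semi-ladder, so $m\le h$.
\end{proof}

The same bound holds for the sets $N_r^-(v)$: given a shattered set $\{u_1,\dots,u_m\}$, choose $v_j$ with trace $\{u_i:i<j\}$. Bounded VC-dimension is the only consequence of bounded expansion that the approximation algorithms in \cite[Theorems~4.8 and~4.9]{KORS17} use, so they too can dispense with weak coloring numbers.

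\section{Kernelization on classes without shallow bicliques}

A polynomial kernel is a polynomial-time algorithm that turns an instance $(G,k)$ into an equivalent instance of size polynomial in $k$. As in~\cite{Drange16,KORS17}, we first reduce the number of vertices to be dominated and then the number of possible dominators. Throughout, $k,r\ge1$.

\subsection{A small domination core}

Domination cores go back to Dawar and Kreutzer~\cite{DK09}.

\begin{definition}
A set $Z\subseteq V(G)$ is a \emph{$(k,r)$-core} if every set of at most $k$ vertices that $r$-dominates $Z$ also $r$-dominates $V(G)$.
\end{definition}

The next lemma is a version of the argument with nested neighborhoods that is known for biclique-free graphs~\cite{PRS12,EKMPS19} and for set systems without long semi-ladders~\cite{Gui25,CGSSU26}.

\begin{lemma}\label{lem:core}
Given $G$, $k$ and $r$, one can compute a $(k,r)$-core $Z$ in polynomial time. If every $r$-semi-ladder in $G$ has order at most $h$, then $|Z|\le(2k)^h$.
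\end{lemma}

\begin{proof}
Start with the core $Z=V(G)$ and proceed in rounds. In a round, put $X_0=Z$. For $i=1,2,\dots$, as long as there is a vertex $u_i$ with
\[
  \frac{|X_{i-1}|}{2k}\ \le\ |X_{i-1}\cap N_r^+(u_i)|\ <\ |X_{i-1}|,
\]
put $X_i=X_{i-1}\cap N_r^+(u_i)$. Let $X=X_m$ be the last set obtained.

If $|X|\ge2$, pick any $z\in X$. We show that $Z\setminus\{z\}$ is a core. Let $D$ be a set of at most $k$ vertices that $r$-dominates $Z\setminus\{z\}$. Some $u\in D$ has at least $(|X|-1)/k\ge|X|/(2k)$ vertices of $X$ in $N_r^+(u)$. Since the sequence could not be extended, $X\subseteq N_r^+(u)$. Thus $D$ $r$-dominates $Z$, and hence $V(G)$. We delete $z$ from $Z$ and start a new round.

If $|X|\le1$, output $Z$. In this case $|Z|\le(2k)^m$. Choose $v_i\in X_{i-1}\setminus X_i$ for $i=1,\dots,m$. Then $v_i\notin N_r^+(u_i)$, while $v_j\in X_i\subseteq N_r^+(u_i)$ for $j>i$. So the pairs $(u_i,v_i)$ form an $r$-semi-ladder, and $m\le h$.

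There are at most $n$ rounds of at most $n$ steps each, so the running time is polynomial.
\end{proof}

\subsection{Building the kernel}

\begin{theorem}\label{thm:kernel}
There is a polynomial-time algorithm that, given $G$, $k$ and $r$, computes a subgraph $G'\subseteq G$ and a set $Z\subseteq V(G')$ such that $G$ has a distance-$r$ dominating set of size at most $k$ if and only if $Z$ can be $r$-dominated in $G'$ by at most $k$ vertices. If $\Ktt\not\minor_rG$ with $t\ge2$, and $h=h(r,t)$, then
\[
  |Z|\le(2k)^h\qquad\text{and}\qquad |V(G')|\le(r+1)\,|Z|\,(|Z|+1)^h .
\]
Consequently, for every fixed $r$, \textsc{Distance-$r$ Dominating Set} has a polynomial kernel on every class of digraphs that has bounded expansion or is nowhere crownful.
\end{theorem}

\begin{proof}
Let $Z$ be the core from Lemma~\ref{lem:core}. For each non-empty set of the form $N_r^+(u)\cap Z$, choose one representative vertex $y$ with this trace, and choose a shortest path from $y$ to each vertex of the trace. Let $G'$ be the union of these paths. It contains $Z$, because $z\in N_r^+(z)\cap Z$ for each $z\in Z$. The size bounds follow from Theorem~\ref{thm:ladder} and Lemmas~\ref{lem:traces} and~\ref{lem:core}.

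Let $D$ be a distance-$r$ dominating set of $G$. Drop its vertices with empty trace and replace the others by their representatives. The resulting set $r$-dominates $Z$ in $G'$. Conversely, a set of at most $k$ vertices that $r$-dominates $Z$ in $G'$ does so in $G$ as well. Since $Z$ is a core, it is a distance-$r$ dominating set of $G$.

It remains to remove the annotation $Z$, which we do with the gadget of~\cite{Drange16}. Obtain $G''$ from $G'$ by adding a vertex $w$ and, for each $x\in V(G')\setminus Z$, a path of length $r$ from $w$ to $x$ with new inner vertices. No arc enters $w$, so $w$ lies in every distance-$r$ dominating set of $G''$, and it $r$-dominates exactly $V(G'')\setminus Z$. An inner vertex of the path to $x$ reaches $Z$ only through $x$, so it can be replaced by $x$. Also, no path leads from $V(G')$ to a new vertex. Hence $G''$ has a distance-$r$ dominating set of size at most $k+1$ if and only if $Z$ can be $r$-dominated in $G'$ by at most $k$ vertices.

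Thus $(G'',k+1)$ is equivalent to $(G,k)$, and $|V(G'')|\le r|V(G')|+1$. By Observation~\ref{obs:biclique}, on each of the stated classes $t$, and hence $h$, depends only on $r$ and the class. So $G''$ has $\Oof(k^{h^2+h})$ vertices.
\end{proof}

\end{document}
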